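\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Mah}{\mathfrak{M}}
\newcommand{\Neh}{\mathcal{N}}
\newcommand{\Beh}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[A short proof of the structure of the nodal set]{Nodal sets of segregated configurations for the square root of the laplacian: a short proof}
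\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35R11, 35B44, 35B53}
\keywords{Free boundary problems, nonlocal diffusion, segregation, frequency function, Liouville theorems}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Silva and Terracini on segregated minimal configurations for the square root of the laplacian: the nodal set is a $C^{1,\alpha}$ hypersurface outside a closed set of dimension at most $n-2$. Near a point of frequency $1/2$ only two components meet, and we show that $(u_1+\ii u_2)^2$ is of class $C^{1,\alpha}$ with nonzero gradient. This follows from a compactness argument for its Hessian and an elementary Liouville theorem. No viscosity theory, free boundary Harnack inequality or $L^2$ excess decay is needed.
\end{abstract}

\maketitle

\section{Introduction}

Densities which diffuse and repel each other strongly tend to occupy disjoint regions, separated by a free boundary. For the standard laplacian this interface is a regular hypersurface up to a singular set of codimension two \cite{CL,TT}. For the square root of the laplacian, the extension method of \cite{CS} leads to the model system
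\[
\Delta u_i=0\quad\text{in }\R^n\times\{z>0\},\qquad
\p_z u_i=\beta u_i\sum_{j\ne i}u_j^2\quad\text{on }\{z=0\}.
\]
Terracini, Verzini and Zilio \cite{TVZ} proved that bounded families of solutions are compact as $\beta\to+\infty$, and that their limits are of class $C^{0,1/2}$; see \cite{TZ} for other powers of the laplacian. The limits are segregated only on $\{z=0\}$, so the interface has codimension two in $\R^{n+1}$. We consider the energy minimizing ones, reflected evenly in $z$.

Throughout, $n,k\ge2$, the set $\Omega\subset\R^{n+1}$ is open, connected and symmetric in $z$, and $\tilde\Omega=\Omega\cap\{z=0\}$.

\begin{defn}[Segregated minimal configurations]\label{def:min}
A map $\bv\in H^1_\loc(\Omega;\R^k)$ is \emph{admissible} if its components are nonnegative and even in $z$, and $v_iv_j=0$ a.e.\ on $\tilde\Omega$ for $i\ne j$. The class $\Mah(\Omega)$ consists of the admissible maps $\bu\in C^{0,1/2}_\loc(\Omega;\R^k)$, $\bu\not\equiv0$, such that
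\[
\int_K|\nabla\bu|^2\le\int_K|\nabla\bv|^2
\]
whenever $\bv$ is admissible and equals $\bu$ outside a compact set $K\subset\Omega$. The \emph{nodal set} of $\bu$ is $\Neh(\bu)=\{x\in\tilde\Omega:\bu(x,0)=0\}$.
\end{defn}

Our purpose is to give a simple proof of the main result of De Silva and Terracini, \cite[Theorem 1.4]{DT}.

\begin{thm}[Structure of the nodal set]\label{thm:main}
Let $\bu\in\Mah(\Omega)$. Then $\Neh(\bu)$ splits into a relatively open set $\Sigma_\bu$ and a relatively closed set $S_\bu$ such that:
\begin{enumerate}
\item $\Sigma_\bu$ is a locally finite collection of hypersurfaces of $\R^n$, of class $C^{1,\alpha}$ for every $\alpha\in(0,1)$;
\item $\dim_\Hh S_\bu\le n-2$, and $S_\bu$ is locally finite in $\tilde\Omega$ if $n=2$.
\end{enumerate}
\end{thm}

\begin{rem}
(a) Every nontrivial configuration in the class of \cite[Definition 1.3]{DT} belongs to $\Mah(\Omega)$; the $C^{0,1/2}$ regularity is part of that definition too. A disconnected domain is treated one component at a time.\\
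(b) Local finiteness in (i) is meant in the open set $\tilde\Omega\setminus S_\bu$, which is the sense in which it is established in \cite{DT}: near each of its points, $\Sigma_\bu$ is a single graph.
\end{rem}

The proof in \cite{DT} rests on an improvement of flatness theorem for viscosity solutions, modeled on \cite{DR}. It requires a comparison principle, a Harnack inequality at the free boundary, and an existence and regularity theory for a degenerate transmission problem. It also relies on the estimates of \cite{TVZ} and on symmetrization on the sphere. A different method is available for the closely related problem of two-valued Dirichlet minimizers. Krummel and Wickramasekera \cite[Theorem C]{KW} proved that their branch set is $C^{1,\alpha}$ near points of frequency $1/2$, using the excess decay scheme of Simon \cite{Sim93} with its nonconcentration estimates. Li, Parise and Zhang \cite{LPZ} have recently adapted that scheme to $\mathbb Z_2$-harmonic spinors.

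We use none of these results. In polar coordinates $w=x_n+\ii z=re^{\ii\theta}$, $|\theta|\le\pi$, the basic configuration is the pair
\[
U=r^{1/2}\cos\frac\theta2,\qquad \bar U=r^{1/2}\Big|\sin\frac\theta2\Big|.
\]
With any pair $(u_1,u_2)$ we associate the function
\begin{equation}\label{eq:F}
F=u_1^2-u_2^2+2\ii\sgn(z)\,u_1u_2,
\end{equation}
which is $(u_1+\ii u_2)^2$ for $z\ge0$. For $(U,\bar U)$ it is the linear function $w$. It is therefore natural to measure flatness by the pointwise quantity
\[
\dist(\cdot,\Neh(\bu))\,\frac{|D^2F|}{|\nabla F|}.
\]
We blow up at a point where a weighted version of this quantity is almost maximal. The Hessian is then controlled at all the smaller scales as well, and this control replaces both the Harnack inequality and the nonconcentration estimates. The limit solves a linear equation which a Fourier series shows to have only affine solutions. The outcome is the next theorem, where $\gamma(x_0,\bu)$ denotes Almgren's frequency at $x_0$ (see Lemma \ref{lem:almgren}).

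\begin{thm}[Local regularity for two components]\label{thm:local}
For every $\alpha\in(0,1)$ there is $\delta=\delta(n,\alpha)>0$ with the following property. If $\bu=(u_1,u_2)\in\Mah(\Omega)$, $x_0\in\Neh(\bu)$ and $\gamma(x_0,\bu)<1/2+\delta$, then the trace of $u_1^2-u_2^2$ is of class $C^{1,\alpha}$ near $x_0$, with nonzero gradient. In particular $\Neh(\bu)$ is a $C^{1,\alpha}$ hypersurface near $x_0$, and $\gamma(x_0,\bu)=1/2$.
\end{thm}

This takes the place of the flatness theorem for viscosity solutions, \cite[Theorem 1.6]{DT}, which we neither use nor reprove.

Several ingredients are borrowed. The combination of a weighted supremum with a Liouville theorem is Simon's approach to Schauder estimates \cite{Sim97}. Fourier expansion around the axis, with one coefficient controlled by domain variations, appears in \cite{Sim93,KW}. Two components of the solution serve as coordinates in the Legendre transforms of \cite{KPS,Kr,LPZ}, which are applied once $C^{1,\alpha}$ regularity is known; our equation \eqref{eq:L1} is the linearized ``square model'' equation of \cite{LPZ}, written in the original variables. The frequency function is due to Almgren \cite{Alm} and the dimension reduction to Federer \cite{Fed}. We use them, and we reduce $k$ components to two, along the lines of \cite{CL,TT,DT}. Our contribution is the direct estimate of $D^2F$.

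Section \ref{sec:profiles} establishes monotonicity, compactness and the classification of the profiles of lowest frequency. Section \ref{sec:linear} contains the Liouville theorem, and Section \ref{sec:two} the proof of Theorem \ref{thm:local}. Theorem \ref{thm:main} is deduced in Section \ref{sec:k}. Two standard lemmas are recorded in the appendix.

\tableofcontents

\section{Segregated minimal profiles}\label{sec:profiles}

\subsection{Notations and first variations}

We write $X=(x,z)$ and $x=(x',x_n)$, and we identify $x$ with $(x,0)$. The unit vector in the $z$ direction is $e_z$, and $L=\{r=0\}$. Balls of $\R^{n+1}$ are denoted by $B_t(X)$, their upper halves by $B_t^+$, and balls of $\R^n$ by $\Beh_t(x)$. We set $d(X)=\dist(X,\Neh(\bu))$; note that $d(X)\ge|z|$. A \emph{model} is a configuration obtained from $(aU,a\bar U,0,\dots,0)$, $a>0$, by an orthogonal transformation of $\R^n$ and a permutation of the components.

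\begin{lem}\label{lem:var}
Let $\bu\in\Mah(\Omega)$.
\begin{enumerate}
\item If $O\subset\Omega$ is open and symmetric, and $u_j=0$ on $O\cap\{z=0\}$ for all $j\ne i$, then $u_i$ is harmonic in $O$.
\item If $g\in C^1([0,\infty))$, $g(0)=0$ and $\eta\in C_c^\infty(\Omega)$, then
\[
\int\eta\,g'(u_i)|\nabla u_i|^2=-\int g(u_i)\nabla u_i\cdot\nabla\eta .
\]
\item If $Y\in C^1_c(\Omega;\R^{n+1})$ commutes with the reflection in $z$, then
\[
\int\sum_i\Big(DY\,\nabla u_i\cdot\nabla u_i-\frac12|\nabla u_i|^2\operatorname{div}Y\Big)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
By symmetry it suffices to consider even test functions in (i) and (ii). For (i), replace $u_i$ by $|u_i+t\eta|$ with $\eta\in C_c^\infty(O)$. For (ii), replace $u_i$ by $u_i+t\eta g(u_i)$. For (iii), compose $\bu$ with $X\mapsto X+tY(X)$. All these competitors are admissible for small $|t|$, and we differentiate the energy at $t=0$.
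\end{proof}

By (i), $u_i$ is harmonic in $\{z\neq0\}\cup\{u_i>0\}$. Hence $u_i$ and $|\bu|^2$ are subharmonic, and $|\bu|>0$ in $\Omega\setminus\{z=0\}$ by the strong maximum principle. A connected subset of $\tilde\Omega\setminus\Neh(\bu)$ lies in a single set $\{u_i>0\}$. By Schwarz reflection we obtain:
\begin{equation}\label{eq:reflect}
\begin{gathered}
\text{if a ball $B\subset\Omega$ misses $\Neh(\bu)$, then for some $i$ the functions}\\
\text{$u_i$ and $\sgn(z)u_j$, $j\ne i$, are harmonic in $B$.}
\end{gathered}
\end{equation}
We also record (iii) for $Y=\zeta e_n$, with $\zeta\in C^1_c(\Omega)$ even in $z$:
\begin{equation}\label{eq:T}
\int T\cdot\nabla\zeta=0,\qquad T=\sum_i\Big(\p_nu_i\,\nabla u_i-\frac12|\nabla u_i|^2e_n\Big).
\end{equation}

\subsection{Monotonicity and compactness}

For $x_0\in\tilde\Omega$ and $0<t<\dist(x_0,\p\Omega)$ let
\[
E(x_0,\bu,t)=t^{1-n}\int_{B_t(x_0)}|\nabla\bu|^2,\qquad
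H(x_0,\bu,t)=t^{-n}\int_{\p B_t(x_0)}|\bu|^2,\qquad N=\frac EH .
\]
We omit the arguments that are clear from the context.

\begin{lem}[Almgren's formula]\label{lem:almgren}
The function $t\mapsto N(x_0,t)$ is nondecreasing, and $(\log H)'=2N/t$. If $N(x_0,\cdot)\equiv\mu$, then $\bu$ is homogeneous of degree $\mu$ about $x_0$. The frequency $\gamma(x_0,\bu):=N(x_0,\bu,0^+)$ satisfies
\begin{equation}\label{eq:gamma}
\gamma(x_0,\bu)=\lim_{t\to0}\frac{\log H(x_0,\bu,t)}{2\log t}.
\end{equation}
If $x_0\in\Neh(\bu)$, then $\gamma(x_0,\bu)\ge1/2$ and $H(x_0,t)/t$ is nondecreasing.
\end{lem}

\begin{proof}
Let $x_0=0$ and $\rho=|X|$. Apply Lemma \ref{lem:var} with $g(s)=s$ and $Y=\eta X$, where $\eta$ is radial and tends to the characteristic function of $B_t$. For a.e.\ $t$ this gives
\[
H'=\frac{2E}t=2t^{-n}\int_{\p B_t}\bu\cdot\p_\rho\bu,\qquad E'=2t^{1-n}\int_{\p B_t}|\p_\rho\bu|^2,
\]
and therefore
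\[
N'=\frac{2t^{1-n}}{H}\int_{\p B_t}\Big|\p_\rho\bu-\frac Nt\bu\Big|^2 .
\]
The first assertions follow. At a nodal point $H\le Ct$, because $\bu\in C^{0,1/2}_\loc$. Thus $\gamma\ge1/2$ by \eqref{eq:gamma}, and $(\log H)'\ge1/t$.
\end{proof}

\begin{lem}[Compactness]\label{lem:compact}
Let $\bu^m\in\Mah(B_{R_m})$, $R_m\to\infty$, satisfy
\[
0\in\Neh(\bu^m),\qquad H(0,\bu^m,1)=1,\qquad \limsup_{m\to\infty}N(0,\bu^m,R)\le\Lambda\quad\text{for all }R>0 .
\]
Then a subsequence converges locally uniformly and in $H^1_\loc$ to some $\bu\in\Mah(\R^{n+1})$. Moreover, with $d_m=\dist(\cdot,\Neh(\bu^m))$, for every $R$ and all large $m$,
\begin{equation}\label{eq:growth}
|\bu^m|\le C_R\,d_m^{1/2}\quad\text{in }B_R .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:almgren} the sequence $H(0,\bu^m,R)$ is bounded for each $R$, so $\bu^m$ is locally bounded by subharmonicity. Let $X\in B_R$, let $y$ be a nearest nodal point, and let $d=|X-y|\le R$. Using subharmonicity and the monotonicity of $H/t$ we find
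\[
\sup_{B_d(X)}|\bu^m|^2\le C H(y,\bu^m,3d)\le C\frac dR\,H(y,\bu^m,3R)\le C_R\,d .
\]
This proves \eqref{eq:growth}. By \eqref{eq:reflect} and interior estimates it also gives $|\nabla\bu^m|\le C_R|z|^{-1/2}$, so the sequence is bounded in $C^{0,1/2}_\loc$ by Lemma \ref{lem:HL}. It is bounded in $H^1_\loc$ because Lemma \ref{lem:var}(ii) gives
\begin{equation}\label{eq:energy}
2\int\eta|\nabla\bu^m|^2=\int|\bu^m|^2\Delta\eta .
\end{equation}
A subsequence thus converges locally uniformly, and weakly in $H^1_\loc$, to an admissible $\bu\in C^{0,1/2}_\loc$ with $H(0,\bu,1)=1$.

Let $\bv$ be admissible and equal to $\bu$ outside a compact set $K$. Take an even cutoff $\eta\ge0$ with $\eta=1$ on $K$, and set
\[
\sigma_m=\sup_{\operatorname{supp}\eta}|\bu^m-\bu|,\qquad \varphi^m_i=v_i-u_i-\sigma_m\eta,\qquad v^m_i=(u^m_i+\varphi_i^m)^+ .
\]
We have $v_i^m\le v_i$ in $K$ and $v_i^m\le u_i^m$ outside $K$. Hence $\bv^m$ is admissible, and it equals $\bu^m$ outside the support of $\eta$. The minimality of $\bu^m$ yields
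\[
0\le\int\big(2\nabla\bu^m\cdot\nabla\varphi^m+|\nabla\varphi^m|^2\big)\longrightarrow\int_K\big(|\nabla\bv|^2-|\nabla\bu|^2\big).
\]
So $\bu\in\Mah(\R^{n+1})$. In particular $\bu$ also satisfies \eqref{eq:energy}, which shows that the convergence is strong in $H^1_\loc$.
\end{proof}

In this situation $N(x_m,\bu^m,t)\to N(x,\bu,t)$ whenever $x_m\to x$. By monotonicity,
\begin{equation}\label{eq:usc}
\limsup_{m\to\infty}\gamma(x_m,\bu^m)\le\gamma(x,\bu).
\end{equation}
For the same reason $\gamma(\cdot,\bu)$ is upper semicontinuous for each $\bu\in\Mah(\Omega)$. If $y\in\Neh(\bu)$ and $t\to0$, the lemma applies to the rescalings
\[
\bu_{y,t}(X)=\frac{\bu(y+tX)}{\sqrt{H(y,\bu,t)}} .
\]
Their limits are the \emph{blowups} of $\bu$ at $y$. By Lemma \ref{lem:almgren} they are homogeneous of degree $\gamma(y,\bu)$.

\subsection{Homogeneous profiles}

For $\bu\in\Mah(\R^{n+1})$ consider the linear space
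\[
I(\bu)=\{y\in\R^n:\ y\cdot\nabla\bu\equiv0\}.
\]

\begin{lem}\label{lem:class}
Let $\bu\in\Mah(\R^{n+1})$ be homogeneous of degree $\mu>0$. If $\mu=1/2$, or if $\dim I(\bu)\ge n-1$, then $\bu$ is a model.
\end{lem}

\begin{proof}
Suppose that $\mu=1/2$, and let $y\in\Neh(\bu)$. Then $N(y,R)=N(y/R,1)\to1/2$ as $R\to\infty$. By Lemma \ref{lem:almgren}, $N(y,\cdot)\equiv1/2$ and $\bu$ is homogeneous about $y$ as well. Subtracting the two Euler identities we get $y\in I(\bu)$. If $\dim I(\bu)\le n-2$, then $\R^n\setminus I(\bu)$ is connected, dense and free of nodal points. So one component $u_i$ is positive there and the others vanish on $\R^n$. By Lemma \ref{lem:var}(i), $u_i$ is harmonic in $\R^{n+1}$, which is impossible since $u_i\ge0=u_i(0)$.

In both cases we may therefore assume that $u_i=r^\mu g_i(\theta)$, with $g_i''+\mu^2g_i=0$ in $(0,\pi)$. The $g_i$ cannot all vanish at $\theta=0$. Otherwise every $u_i$ would be harmonic in $\{x_n>0\}$ by Lemma \ref{lem:var}(i), and would vanish there by the strong maximum principle. The same holds at $\theta=\pi$.

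Say $g_1(0)=a>0$. Since $u_1$ is even and harmonic across $\{\theta=0\}$, we have $g_1=a\cos\mu\theta$. Now $g_1\ge0$ forces $\mu\le1/2$, hence $\mu=1/2$ and $u_1=aU$. Another component is positive at $\theta=\pi$, say $u_2$, and likewise $u_2=b\bar U$. The remaining $g_i$ vanish at both endpoints, hence identically. Finally, a direct computation gives
\[
T=\frac{a^2-b^2}{8r}\,\nabla r .
\]
Taking $\zeta=\zeta(x',r)$ in \eqref{eq:T} we obtain $(a^2-b^2)\int\zeta(x',0)\,dx'=0$, so $a=b$.
\end{proof}

\begin{cor}\label{cor:model}
If $\Lambda=1/2$ in Lemma \ref{lem:compact}, then the limit $\bu$ is a model.
\end{cor}

\begin{proof}
The origin is a nodal point of $\bu$ and $N(0,\bu,\cdot)\le1/2$. So $N(0,\bu,\cdot)\equiv1/2$, and Lemma \ref{lem:class} applies.
\end{proof}

\section{The linearized problem}\label{sec:linear}

Given a smooth function $V:\R^{n+1}\setminus L\to\C$, we write
\[
V=\sum_{j\in\mathbb Z}V_j(x',r)\,e^{\ii j\theta}.
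\]
The coefficients $V_j$ are functions on the half-space $\R^n_+=\{(x',r):r>0\}$. The linearization of our problem at $F=w$ will turn out to be
\begin{gather}
w\,\Delta V=\p_nV+\ii\,\p_zV\qquad\text{in }\R^{n+1}\setminus L,\label{eq:L1}\\
\int_{\R^n_+}\nabla V_0\cdot\nabla\zeta\,dx'dr=0\qquad\text{for all $\zeta\in C_c^\infty(\R^n)$ even in $r$}.\label{eq:L2}
\end{gather}
The Neumann condition \eqref{eq:L2} excludes the solution $V=r$ of \eqref{eq:L1}, which corresponds to the pairs $(aU,b\bar U)$ with $a\ne b$.

\begin{thm}[Liouville theorem]\label{thm:liouville}
Let $\alpha\in(0,1)$, and suppose that
\begin{equation}\label{eq:L3}
|D^2V|\le C\,\frac{(1+|X|)^\alpha}{r}.
\end{equation}
Then $\nabla V_0$ is locally square integrable up to $\{r=0\}$. If $V$ also satisfies \eqref{eq:L1} and \eqref{eq:L2}, then $V$ is affine.
\end{thm}

\begin{proof}
Let $R\ge2$ and $X\in B_R\setminus L$. Join $e_n$ to $X$ by moving along the $x_n$ axis to $Re_n$, then on the cylinder $\{r=R,\ |x'|\le R\}$, and then in the $r$ direction. Integrating \eqref{eq:L3} twice along this path gives
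\[
|\nabla V(X)|\le CR^\alpha\Big(1+\log\frac Rr\Big),\qquad |V(X)|\le CR^{1+\alpha}.
\]
Thus $V_0$ is locally $H^1$ up to $\{r=0\}$, and each $V_j$ grows at most like $\rho^{1+\alpha}$, where $\rho=|(x',r)|$. For $j\neq0$ we have $|V_j|\le r\max_\theta|\nabla V|$, so $V_j$ vanishes continuously on $\{r=0\}$.

Since $\p_n+\ii\p_z=e^{\ii\theta}(\p_r+\ii r^{-1}\p_\theta)$, equation \eqref{eq:L1} reads
\[
\Delta_{x'}V+V_{rr}+r^{-2}(V_{\theta\theta}-\ii V_\theta)=0 .
\]
In terms of the coefficients,
\begin{equation}\label{eq:modes}
\Delta V_j=\frac{j(j-1)}{r^2}\,V_j\qquad\text{in }\R^n_+ .
\end{equation}
By \eqref{eq:L2}, the even extension of $V_0$ is harmonic in $\R^n$. By \eqref{eq:modes}, so is the odd extension of $V_1$. Both have subquadratic growth, so $V_0$ is an affine function of $x'$ and $V_1=cr$.

For all other $j$ we have $j(j-1)\ge2$. Fix $\beta\in(1+\alpha,2)$ and let $\psi=r^\beta+\kappa\rho^\beta$. As $\beta(\beta-1)<2$ and $\rho\ge r$, for small $\kappa>0$ we get
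\[
\Delta\psi=\beta(\beta-1)r^{\beta-2}+\kappa\beta(\beta+n-2)\rho^{\beta-2}\le2r^{\beta-2}\le\frac{j(j-1)}{r^2}\,\psi .
\]
Let $h$ be the real or imaginary part of $\pm V_j$, and let $t>0$. The function $h-t\psi$ is nonpositive on $\{r=0\}$ and near infinity. By \eqref{eq:modes} it has no positive interior maximum. Hence $h\le t\psi$, and letting $t\to0$ shows that $V_j=0$. We conclude that $V=V_0(x')+cw$.
\end{proof}

\section{Regularity for two component systems}\label{sec:two}

In this section $\bu=(u_1,u_2)\in\Mah(\Omega)$, and $F$ is defined by \eqref{eq:F}.

\subsection{The equation for the square}

The function $F$ is continuous and satisfies
\[
|F|=|\bu|^2,\qquad F(x,-z)=\overline{F(x,z)}.
\]
By \eqref{eq:reflect}, in a ball that misses $\Neh(\bu)$ we have $F=f^2$, where $f$ is harmonic and equals either $u_1+\ii\sgn(z)u_2$ or $\sgn(z)u_1+\ii u_2$. Hence $F$ is smooth outside $\Neh(\bu)$, and there
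\begin{equation}\label{eq:eqF}
2F\Delta F=\nabla F\cdot\nabla F .
\end{equation}
The dot denotes the complex bilinear product, so that $\nabla w\cdot\nabla w=0$. From $\nabla F=2f\nabla f$ we also find, for $z\ne0$,
\begin{equation}\label{eq:Q}
|\nabla\bu|^2=\frac{|\nabla F|^2}{4|F|},\qquad T=\frac{Q(\nabla F)}{4|F|},\qquad
Q(A):=\re(\overline{A_n}\,A)-\frac12|A|^2e_n .
\end{equation}
The map $Q:\C^{n+1}\to\R^{n+1}$ is quadratic, and $Q(\nabla w)=0$.

Outside $\Neh(\bu)$ we define
\[
\omega=\min\Big\{1,\ d\,\frac{|D^2F|}{|\nabla F|}\Big\},
\]
with $\omega=1$ where $\nabla F=0$. This quantity is invariant under dilations, rigid motions of $\R^n$, multiplication of $\bu$ by a constant, and exchange of the two components.

\subsection{Decay of the Hessian}

The following proposition is the heart of the proof. It says that, when the frequency is close to $1/2$, a weighted version of $\omega$ has no approximate positive maximum.

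\begin{prop}\label{prop:key}
For every $\alpha\in(0,1)$ there is $\delta=\delta(n,\alpha)\in(0,1)$ with the following property. Let $\bu=(u_1,u_2)\in\Mah(B_{2/\delta})$ satisfy $0\in\Neh(\bu)$ and $N(0,1/\delta)\le1/2+\delta$. If $|X_0|=d(X_0)=1$ and
\[
\omega(X)\le4\,\omega(X_0)(1+|X|)^\alpha\qquad\text{in }B_{1/\delta}\setminus\Neh(\bu),
\]
then $\omega(X_0)=0$.
\end{prop}

\begin{proof}
Suppose that for each $\delta=1/m$ there is a counterexample $\bu^m,X_m$, with associated functions $F_m,d_m,\omega_m$ and with $\eps_m:=\omega_m(X_m)>0$. We pass to subsequences without further mention.

\medskip
{\bf Step 1. Normalization.} By Corollary \ref{cor:model}, after multiplication by constants and an orthogonal transformation, $\bu^m\to(U,\bar U)$. So $F_m\to w$ locally uniformly. The zeros of $F_m$ can accumulate only on $L$. They accumulate at every $y\in L$, because for fixed $t>0$ and large $m$ the real function $F_m(\cdot,0)$ has opposite signs at $y\pm te_n$. Hence $d_m\to r$ locally uniformly, and $X_m\to X_\infty$ with $r(X_\infty)=1$.

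Away from $L$, the $F_m$ are locally squares of uniformly bounded harmonic functions. Therefore $F_m\to w$ in $C^\infty_\loc(\R^{n+1}\setminus L)$, and in particular $\eps_m\to0$. It follows that, for each $R$ and all large $m$, we have $\omega_m<1$ and
\begin{equation}\label{eq:hess}
\frac{|D^2F_m|}{|\nabla F_m|}\le C\eps_m\frac{(1+|X|)^\alpha}{d_m}\qquad\text{in }B_R\setminus\Neh(\bu^m),
\end{equation}
with $C$ independent of $R$.

By the symmetry of $F_m$, the value $F_m(e_n)$ is real and
\[
\nabla F_m(e_n)=\lambda_m\xi_m+\ii b_me_z,
\]
where $\lambda_m,b_m$ are real and tend to $1$, and $\xi_m\to e_n$ is a unit vector of $\R^n$. Equations \eqref{eq:eqF} and \eqref{eq:hess} give $\lambda_m^2-b_m^2=O(\eps_m)$. Thus, up to $O(\eps_m)$, the value and the gradient of $F_m$ at $e_n$ are those of
\[
F_m(e_n)+\lambda_m\big((x-e_n)\cdot\xi_m+\ii z\big).
\]
This affine function becomes $w$ after division by $\lambda_m$ and a rigid motion of $\R^n$ that tends to the identity. We perform this motion and divide $\bu^m$ by $\sqrt{\lambda_m}$. The convergences above, \eqref{eq:growth} and \eqref{eq:hess} remain valid. In addition, at some points $P_m\to e_n$,
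\begin{equation}\label{eq:base}
|(F_m-w)(P_m)|+|\nabla(F_m-w)(P_m)|\le C\eps_m .
\end{equation}

\medskip
{\bf Step 2. The limit equation.} Let $V^m=(F_m-w)/\eps_m$. The set $\R^{n+1}\setminus L$ is connected, so by \eqref{eq:hess} and \eqref{eq:base} the sequence $V^m$ is bounded in $C^2_\loc(\R^{n+1}\setminus L)$. Since $\nabla w\cdot\nabla w=0$, equation \eqref{eq:eqF} can be written as
\[
2F_m\,\Delta V^m=\nabla(F_m+w)\cdot\nabla V^m .
\]
By interior estimates, $V^m\to V$ in $C^\infty_\loc(\R^{n+1}\setminus L)$. The limit satisfies \eqref{eq:L1}, and it satisfies \eqref{eq:L3} because of \eqref{eq:hess}. Moreover, by the definition of $\eps_m$,
\[
|D^2V(X_\infty)|=\lim_{m\to\infty}|\nabla F_m(X_m)|=\sqrt2 .
\]
So $V$ is not affine. Theorem \ref{thm:liouville} will give a contradiction once we have checked \eqref{eq:L2}.

\medskip
{\bf Step 3. The Neumann condition.} Regard a test function $\zeta(x',r)$ from \eqref{eq:L2} as a $C^1$ function on $\R^{n+1}$, supported in some $B_R$. Constants may now depend on $\zeta$ and $R$. By \eqref{eq:T} and \eqref{eq:Q},
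\begin{equation}\label{eq:G}
\int G_m=0,\qquad\text{where}\quad G_m=\frac{Q(\nabla F_m)\cdot\nabla\zeta}{\eps_m|F_m|}.
\end{equation}

We first show that $G_m$ does not concentrate on $L$. Let $A_m=\nabla F_m/|\nabla F_m|$. By \eqref{eq:hess}, $|\nabla A_m|\le C\eps_m/d_m$ in $B_{R+1}$. Take $X\in B_R^+$. Since the nodal set lies in $\{z=0\}$, we have
\[
d_m(X+te_z)\ge\max\{d_m(X),t\}\qquad\text{for }t\ge0 .
\]
By Step 2, $|A_m-\nabla w/\sqrt2|\le C\eps_m$ at $X+e_z$. Integrating along the vertical segment and then using \eqref{eq:growth}, we obtain at $X$
\[
\Big|A_m-\frac{\nabla w}{\sqrt2}\Big|\le C\eps_m\big(1+|\log d_m|\big)\le C\eps_m\,d_m^{-1/8}\le C\eps_m|\bu^m|^{-1/4}.
\]
Recall that $Q$ is quadratic and vanishes at $\nabla w$, and note that $G_m$ is even in $z$. Hence, by \eqref{eq:Q},
\[
|G_m|=\frac4{\eps_m}|\nabla\bu^m|^2\,|Q(A_m)\cdot\nabla\zeta|\le C|\nabla\bu^m|^2|\bu^m|^{-1/4}\qquad\text{a.e.\ in }B_R .
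\]
Next apply Lemma \ref{lem:var}(ii) with $g(s)=\sqrt{s+\sigma}-\sqrt\sigma$ and a cutoff $\eta\ge0$ equal to $1$ on $B_R$. Summing over the components and letting $\sigma\to0$ gives
\[
\int_{B_R}|\nabla\bu^m|^2|\bu^m|^{-1/2}\le C\int|\bu^m|^{1/2}|\nabla\bu^m||\nabla\eta|\le C .
\]
Since $|\bu^m|\to r^{1/2}$ uniformly in $B_R$, the last two estimates imply, for each $\tau>0$,
\begin{equation}\label{eq:tube}
\limsup_{m\to\infty}\int_{\{r<\tau\}}|G_m|\le C\limsup_{m\to\infty}\sup_{B_R\cap\{r<\tau\}}|\bu^m|^{1/4}\le C\tau^{1/8}.
\end{equation}

In $\{r\ge\tau\}$ we can pass to the limit uniformly. Write $V=p+\ii q$. Expanding $Q$ at $\nabla w=e_n+\ii e_z$ we find
\[
\frac{Q(\nabla F_m)}{\eps_m}\to\nabla p+(\p_nq)\,e_z-(\p_zq)\,e_n,
\qquad\text{so}\qquad
G_m\to\frac1r\Big(\nabla p\cdot\nabla\zeta-\frac{q_\theta\,\zeta_r}{r}\Big).
\]
We integrate with $dX=r\,d\theta\,dr\,dx'$. The term containing $q_\theta$ drops out, and the mean of $p$ in $\theta$ is $V_0$ because $q$ is odd in $z$. So \eqref{eq:G} and \eqref{eq:tube} yield
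\[
\Big|\int_{\{r>\tau\}}\nabla V_0\cdot\nabla\zeta\,dx'dr\Big|\le C\tau^{1/8}.
\]
Letting $\tau\to0$ we obtain \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $\delta$ from Proposition \ref{prop:key}, and let $x_0=0$. The function $N(y,t)$ is continuous in $y$ and monotone in $t$. After a dilation we may thus assume that $B_4\subset\Omega$ and
\[
N(y,t)<1/2+\delta\qquad\text{for }y\in\Beh_2,\ 0<t\le1 .
\]

Fix $y\in\Neh(\bu)\cap\Beh_1$ and $\sigma>0$, and consider the finite number
\[
M=\sup_{X\in B_1(y)\setminus\Neh(\bu)}\frac{\omega(X)}{(|X-y|+\sigma)^\alpha}.
\]
We claim that $M\le8/\delta$. Assume $M>0$ and choose $X_0$ at which the quotient is at least $M/2$. If $|X_0-y|\ge\delta/4$, the claim follows from $\omega\le1$. Otherwise let $y_0$ be a nodal point nearest to $X_0$, and let $d_0=d(X_0)$. Then
\[
d_0\le|X_0-y|<\delta/4,\qquad |y_0-y|\le2|X_0-y|,
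\]
so $B_{d_0/\delta}(y_0)\subset B_1(y)$. In this ball
\[
\omega(X)\le2\,\omega(X_0)\Big(\frac{|X-y|+\sigma}{|X_0-y|+\sigma}\Big)^\alpha\le2\,\omega(X_0)\Big(2+\frac{|X-y_0|}{d_0}\Big)^\alpha .
\]
Proposition \ref{prop:key}, applied to $\bu(y_0+d_0\,\cdot)$, gives $\omega(X_0)=0$. This contradicts the choice of $X_0$, and the claim is proved.

Now let $\sigma\to0$ and, given $X\in B_{1/2}$, take for $y$ a nearest nodal point. We find $\omega\le(8/\delta)\,d^\alpha$ in $B_{1/2}\setminus\Neh(\bu)$. In a small upper half-ball we therefore have $\omega<1$, so that $\nabla F\neq0$ and
\[
\big|\nabla\log|\nabla F|\big|\le\frac{|D^2F|}{|\nabla F|}\le Cd^{\alpha-1}\le Cz^{\alpha-1}.
\]
By Lemma \ref{lem:HL}, $\log|\nabla F|$ is bounded in a smaller half-ball, and so $|D^2F|\le Cz^{\alpha-1}$ there. A second application of the lemma shows that $F\in C^{1,\alpha}(\overline{B_\rho^+})$ for some $\rho>0$, with $\nabla F(0)\ne0$.

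On the positive $z$ axis, \eqref{eq:eqF} gives $|\nabla F\cdot\nabla F|\le Cz^\alpha$. Thus $\nabla F(0)\cdot\nabla F(0)=0$, so the nonzero vector $\nabla F(0)$ is not a multiple of $e_z$. In other words, the real function $F(\cdot,0)=u_1^2-u_2^2$ has nonzero gradient at $0$. Its zero set is $\Neh(\bu)$, and the implicit function theorem applies. Finally $H(0,t)=t^{-n}\int_{\p B_t}|F|\ge ct$ for small $t$, so $\gamma(0,\bu)=1/2$ by \eqref{eq:gamma}.
\end{proof}

\section{Systems with $k$ components}\label{sec:k}

\subsection{Reduction to two components}

\begin{lem}[Local separation]\label{lem:sep}
There is $\delta_0=\delta_0(n,k)>0$ with the following property. Let $\bu\in\Mah(\Omega)$, $x_0\in\Neh(\bu)$ and $\gamma(x_0,\bu)<1/2+\delta_0$. Then, after relabeling, $u_3,\dots,u_k$ vanish on some ball $\Beh_\rho(x_0)$. The pair $\bv=(u_1,u_2)$ belongs to $\Mah(B_\rho(x_0))$, has the same nodal set as $\bu$ in this ball, and satisfies $\gamma(x_0,\bv)=\gamma(x_0,\bu)$.
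\end{lem}

\begin{proof}
Fix a small $\eps>0$, depending only on $n$. By Corollary \ref{cor:model} there is $\delta_0>0$ such that, if $y$ is a nodal point and $N(y,t/\delta_0)\le1/2+\delta_0$, then $\bu_{y,t}$ is uniformly $\eps$-close in $B_2$ to a model normalized by $H(0,1)=1$. By the continuity and monotonicity of $N$, this applies to all nodal points $y\in\Beh_{t_0}(x_0)$ and all $t\le t_0$, for some $t_0>0$.

The quotient $H(y,u_i,t)/H(y,\bu,t)$ is then larger than $1/3$ for the two indices $i$ that occur in the model, and smaller than $1/4$ for the others. It is continuous in $(y,t)$. Hence the pair of indices does not depend on $t$. Looking at $t=t_0$, we see that it is also the same for all nodal points $y\in\Beh_{2\rho}(x_0)$, if $\rho<t_0/2$ is small. Call this pair $\{1,2\}$.

Suppose that $u_j(x,0)>0$ for some $j\ge3$ and $x\in\Beh_\rho(x_0)$. Let $y$ be a nodal point nearest to $x$, and let $t=|x-y|$. Then $u_j>0$, and so $u_1=u_2=0$, on $\Beh_t(x)$. Thus the first two components of $\bu_{y,t}$ vanish on a unit ball contained in $\Beh_2$. This ball contains a point at distance at least $1/2$ from the nodal set of the model, where one of the first two components of the model is at least $c(n)>0$. This is impossible if $\eps<c(n)$.

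So $u_3,\dots,u_k$ vanish on $\Beh_\rho(x_0)$. Any competitor for $\bv$ in $B_\rho(x_0)$, completed by these components, is a competitor for $\bu$; hence $\bv$ is minimal. Since $H(x_0,\bu,t)/3\le H(x_0,\bv,t)\le H(x_0,\bu,t)$ for small $t$, the two frequencies agree by \eqref{eq:gamma}.
\end{proof}

\subsection{Structure of the nodal set}

For $\bu\in\Mah(\Omega)$ define
\[
\Sigma_\bu=\{x\in\Neh(\bu):\gamma(x,\bu)=1/2\},\qquad S_\bu=\Neh(\bu)\setminus\Sigma_\bu .
\]
Let $\delta_1=\min\{\delta_0,\delta(n,1/2)\}$. Lemma \ref{lem:sep} and Theorem \ref{thm:local} give the frequency gap
\begin{equation}\label{eq:gap}
S_\bu=\{x\in\Neh(\bu):\gamma(x,\bu)\ge1/2+\delta_1\}.
\end{equation}
Since $\gamma$ is upper semicontinuous, $S_\bu$ is relatively closed and $\Sigma_\bu$ is relatively open in $\Neh(\bu)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
At a point of $\Sigma_\bu$, Lemma \ref{lem:sep} and Theorem \ref{thm:local} apply for every $\alpha\in(0,1)$. Near such a point $\Neh(\bu)$ is therefore a single $C^{1,\alpha}$ graph, separating two sets $\{u_i>0\}$ and $\{u_j>0\}$. Hence the connected components of $\Sigma_\bu$ are embedded hypersurfaces, and they form a locally finite family in $\tilde\Omega\setminus S_\bu$. Grouping them according to the pair $\{i,j\}$ even writes $\Sigma_\bu$ as a union of at most $k(k-1)/2$ disjoint, possibly disconnected, hypersurfaces.
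\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We carry out Federer's reduction, using three facts.

(a) If $\bu^m\to\bv$ as in Lemma \ref{lem:compact}, $x_m\in S_{\bu^m}$ and $x_m\to x$, then $x\in S_\bv$. This follows from \eqref{eq:usc} and \eqref{eq:gap}.

(b) If $\bv$ is a blowup at a singular point, then $\dim I(\bv)\le n-2$. This follows from Lemma \ref{lem:class}, as the degree of $\bv$ exceeds $1/2$.

(c) If $\bv\in\Mah(\R^{n+1})$ is homogeneous of degree $\mu$ and $\bar\bv$ is a blowup of $\bv$ at $y\in\Neh(\bv)$, then $I(\bar\bv)\supset I(\bv)+\R y$. Indeed, the invariance along $I(\bv)$ is clearly preserved, and Euler's identity for $\bv$ gives
\[
y\cdot\nabla\bv_{y,t}=t\,(\mu\bv_{y,t}-X\cdot\nabla\bv_{y,t})\to0\qquad\text{in }L^2_\loc .
\]

Suppose that $\Hh^s(S_\bu)>0$ for some $s>n-2$. By Lemma \ref{lem:density}, for $\Hh^s$-a.e.\ $y\in S_\bu$ there are $c>0$ and $t_m\to0$ such that the rescalings $\bu^m=\bu_{y,t_m}$ satisfy $\Hh^s_\infty(S_{\bu^m}\cap\overline{\Beh_1})\ge c$. Let $\bv$ be a limit of these rescalings. By (a), every open cover of $S_\bv\cap\overline{\Beh_1}$ also covers $S_{\bu^m}\cap\overline{\Beh_1}$ for large $m$ along the subsequence. Hence $\Hh^s(S_\bv)>0$. By (b) we have $\Hh^s(I(\bv))=0$, so the argument can be repeated at a point of $S_\bv\setminus I(\bv)$. By (c), each repetition increases the dimension of $I$, and after finitely many steps this contradicts (b). Therefore $\dim_\Hh S_\bu\le n-2$.

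Finally let $n=2$, and suppose that distinct points $x_m\in S_\bu$ converge to $x_0\in\tilde\Omega$. Then $x_0\in S_\bu$. By (a), a blowup $\bv$ at $x_0$ along the scales $t_m=|x_m-x_0|$ has a singular point $y$ with $|y|=1$. By (c), a blowup $\bar\bv$ of $\bv$ at $y$ has $\dim I(\bar\bv)\ge1$, which contradicts (b). So $S_\bu$ is locally finite.
\end{proof}

\appendix
\section{Two standard lemmas}

The first lemma goes back to Hardy and Littlewood.

\begin{lem}\label{lem:HL}
If $h\in C^1(B_1^+)$ and $|\nabla h|\le Kz^{\beta-1}$ with $0<\beta<1$, then
\[
|h(X)-h(Y)|\le(1+2/\beta)K|X-Y|^\beta\qquad\text{for }X,Y\in B^+_{1/4}.
\]
\end{lem}

\begin{proof}
With $t=|X-Y|$, integrate $\nabla h$ along the polygonal path through $X$, $X+te_z$, $Y+te_z$ and $Y$.
\end{proof}

The second is the density theorem for the Hausdorff content $\Hh^s_\infty$; see \cite[Theorem 3.6]{Sim83}.

\begin{lem}\label{lem:density}
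Let $s>0$ and $A\subset\R^n$. Then, for $\Hh^s$-a.e.\ $y\in A$,
\[
\limsup_{t\to0}\,t^{-s}\,\Hh^s_\infty(A\cap\Beh_t(y))>0 .
\]
\end{lem}

\end{document}
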